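\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[equation]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\fpmod}{mod}
\DeclareMathOperator{\stmod}{stmod}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
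\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{The unit of a homological residue field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a homological residue field of a rigid Schur-finite tensor triangulated category with a model. If it has a simple object, we show that either its unit is simple, or the characteristic is a prime $p$ and the radical layers of the unit are the symmetric powers of a simple object of growth rate $2\cos(\pi/p^r)$. All prime powers $p^r\ge3$ occur, and so do residue fields without simple objects.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\cK$ be an essentially small rigid tensor triangulated category. Balmer--Krause--Stevenson \cite{BKS} attach to $\cK$ a family of homological tensor functors
\[
\cK\to\cA,\qquad x\mapsto\bar x,
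\]
where $\cA$ is an abelian category whose only Serre tensor ideals are $0$ and $\cA$. These homological residue fields account for all points of the spectrum of $\cK$ and detect tensor nilpotence, by Balmer \cite{Balmer:Nilpotence}. They are obtained from Zorn's lemma, which leaves open the problem of describing them. Two basic questions are whether the objects of $\cA$ have finite length, and how far the unit $\One\in\cA$ can be from a simple object.

For perfect complexes over a commutative ring, $\cA$ has a faithful exact tensor functor to graded vector spaces over an ordinary residue field, so the unit is simple; see \cite{Balmer:Nilpotence,Balmer-Cameron}. In general the proper subobjects of the unit are nilpotent, but they need not vanish \cite{BKS}. For instance, if $\cK$ is the stable module category of a group of prime order $p$ in characteristic $p$, then $\cA$ consists of all finitely presented $\cK$-modules, and its unit has length $p-1$.

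\subsection*{The main result}

We answer both questions under the following condition, the second one in the case of finite length. Let $\fS_n$ be the symmetric group.

\begin{Defn}
\label{De:Schur}
The category $\cK$ is called Schur-finite if for each $x\in\cK$ there are an integer $n$ and an element of the group ring $\End_\cK(\One)[\fS_n]$ which acts as zero on $x^{\otimes n}$ and whose coefficients generate the unit ideal.
\end{Defn}

This holds for perfect complexes over a commutative ring, for bounded complexes of finite dimensional representations of an affine group scheme over a field, and for stable module categories of finite group schemes, because $d^{2n}<n!$ for fixed $d$ and large $n$. The characteristic of $\cA$ will mean that of the field $\End(\One/\fm)$, with $\fm$ as below.

\begin{Thm}
\label{Th:main}
Let $\cK$ be Schur-finite and let $\cA$ be a homological residue field of $\cK$ which has a simple object. Then all objects of $\cA$ have finite length, and $\One$ has a largest proper subobject $\fm$. Assume that $\fm\ne0$, put $E=\fm/\fm^2$, and let $q\ge3$ be the least integer with $\fm^{q-1}=0$.
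\begin{enumerate}
\item
The object $E$ is simple, and
\[
\lim_{n\to\infty}\len(E^{\otimes n})^{1/n}=2\cos(\pi/q).
\]
\item
If $q\ge4$, then $\cA$ has characteristic $p>0$, the integer $q$ is a power of $p$, and multiplication gives isomorphisms
\[
\Sym^nE\cong\fm^n/\fm^{n+1}\qquad\text{for all }n\ge1.
\]
\item
The conclusion of \textup{(2)} also holds for $q=3$ if the categorical dimension in $\cK$ is additive on exact triangles.
\end{enumerate}
\end{Thm}

The additivity in (3) is automatic when $\cK$ has a model, by which we mean a stable symmetric monoidal $\infty$-category with homotopy category $\cK$; see \cite{May,GPS}. Nothing else in the article requires a model.

\subsection*{Existence}

The list of values of $q$ cannot be shortened, and the existence of a simple object is a real hypothesis.

\begin{Thm}
\label{Th:examples}
Let $k$ be an algebraically closed field of characteristic $p>0$.
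\begin{enumerate}
\item
Each power $q\ge3$ of $p$ arises in Theorem \ref{Th:main} for a $k$-linear $\cK$.
\item
There is a $k$-linear Schur-finite category $\cK$ with a homological residue field that has no simple object, and hence no non-zero noetherian or artinian object.
\end{enumerate}
\end{Thm}

We do not describe the residue fields without simple objects. We also note that Theorem \ref{Th:main} concerns the associated graded algebra of the unit and does not classify the categories $\cA$ themselves.

\subsection*{Related literature}

Examples of homological residue fields are computed in \cite{Balmer-Cameron,Cameron-Stevenson}. Recent general results can be found in \cite{BHR,BKV,VanRooy}, and an integral form of Schur-finiteness is used in \cite{Integral} to compare homological primes with the Balmer spectrum. We are not aware of an earlier general structure theorem for a non-simple unit.

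The number $2\cos(\pi/p^r)$ is the Frobenius--Perron dimension of the standard generator of the higher Verlinde category $\operatorname{Ver}_{p^r}$ of \cite{BEO}. These categories are related with modular representations by Coulembier--Flake \cite{CF} and Sherman \cite{Sherman}. The proof of Theorem \ref{Th:main} is independent of this theory, while Theorem \ref{Th:examples}~(1) uses the splitting theorem of \cite{CF}.

\subsection*{Strategy}

The starting point is Heller's observation \cite{Heller} that modules over a triangulated category have resolutions of period three up to suspension. For ordinary commutative rings this is known to be very restrictive \cite{Hovey-Lockridge}. We apply it to $\kappa=\One/\fm$.

The objects killed by $\fm$ form a monoidal category $\cS$ with unit $\kappa$. Schur-finiteness implies that the socle of $\One$ is invertible in $\cS$. Periodicity then shows that the second Tor functor of $\kappa$ is given on $\cS$ by the tensor product with an invertible object $\delta$. So the graded algebra with components $G_n=\fm^n/\fm^{n+1}$ has room for a single quadratic relation, which is used up by commutativity. An induction along the nilpotent thickenings $\One/\fm^n$ gives $G_n=\Sym^nE$ together with exact sequences
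\begin{equation}
\label{Eq:Koszul}
0\to\delta\otimes G_{n-1}\to E\otimes G_n\to G_{n+1}\to0
\qquad(1\le n\le q-2),
\end{equation}
as for the preprojective algebras of type $A$ in \cite{BBK}. Finally we compute the generating function of the categorical dimensions of the $G_n$ in two ways, from \eqref{Eq:Koszul} and from the comultiplication of the symmetric algebra. It follows that $(1-t)^{q-2}$ divides $1-t^q$, which forces $q$ to be a power of the characteristic when $q\ge4$.

\subsection*{Structure of the article}

Section \ref{Se:residue} collects general facts on residue fields. The category $\cS$ is studied in section \ref{Se:reduced}, and its symmetric algebras in section \ref{Se:sym}. Section \ref{Se:resolution} treats the periodic resolution of $\kappa$. Theorem \ref{Th:main} is proved in section \ref{Se:conclusion} and Theorem \ref{Th:examples} in section \ref{Se:examples}.

\subsection*{Notation}

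The symmetry of a tensor product is denoted by $\tau$. The symmetric power $\Sym^nE$ is the object of $\fS_n$-coinvariants of $E^{\otimes n}$. The dimension $\dim X$ of a dualisable object is the trace of its identity.

\section{Homological residue fields}
\label{Se:residue}

We use the following constructions of \cite{BKS,Balmer:Nilpotence}. The finitely presented additive functors from $\cK^{\mathrm{op}}$ to abelian groups form an abelian category $\fpmod\cK$. It has a right exact symmetric tensor product for which the Yoneda embedding is a homological tensor functor. A homological residue field of $\cK$ is a quotient $\cA$ of $\fpmod\cK$ by a maximal proper Serre tensor ideal, with the induced right exact tensor product. Thus $\cA$ is the category of finitely presented objects in the corresponding Grothendieck category of \cite{BKS}. We write $x\mapsto\bar x$ for the functor $\cK\to\cA$. For every prime thick tensor ideal $\cP$ of $\cK$ there is a residue field with
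\begin{equation}
\label{Eq:kernel}
\cP=\{x\in\cK\mid\bar x=0\}.
\end{equation}

Let $\cA$ be a residue field of $\cK$. The objects $\bar x$ are dualisable, so the functors $\bar x\otimes-$ are exact. Each $M\in\cA$ is isomorphic to $\coker(\bar f)$ for a morphism $f:y\to x$ in $\cK$, and each subobject of $\bar x$ is the image of such an $\bar f$. By right exactness of the tensor product,
\begin{equation}
\label{Eq:hom}
[M,N]=\ker(\bar x^\vee\otimes N\to\bar y^\vee\otimes N)
\end{equation}
is an internal Hom object. We put $DM=[M,\One]$.

\begin{Lemma}
\label{Le:duality}
The natural map $M\to DDM$ is an isomorphism. In particular, $D$ is an exact anti-equivalence of $\cA$.
\end{Lemma}

\begin{proof}
Extend $f$ to an exact triangle $y\to x\xrightarrow{g}z\to\Sigma y$. The dual sequence is exact in $\fpmod\cK$, and hence in $\cA$, since $\Hom(w,x^\vee)=\Hom(w\otimes x,\One)$ is cohomological in $x$. Therefore
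\[
DM=\ker(\bar f^\vee)\cong\coker\bigl((\overline{\Sigma y})^\vee\to\bar z^\vee\bigr),
\qquad
DDM\cong\ker(\bar z\to\overline{\Sigma y}).
\]
The composition $\bar x\to M\to DDM\to\bar z$ is $\bar g$, so the assertion follows from the exact sequence of the triangle.
\end{proof}

\subsection*{Ideals}

Subobjects of $\One\in\cA$ will be called ideals. For an ideal $I$ let $IM$ be the image of $I\otimes M\to M$. The next lemma is due to \cite{BKS}.

\begin{Lemma}
\label{Le:nilpotent}
Every proper ideal $I$ is nilpotent.
\end{Lemma}

\begin{proof}
The objects killed by a power of $I$ form a Serre tensor ideal. It contains $\One/I\ne0$, so it contains $\One$.
\end{proof}

\begin{Lemma}
\label{Le:maximal}
If $\cA$ has a simple object, there is a largest proper ideal $\fm$.
\end{Lemma}

\begin{proof}
Let $N$ be simple and let $\fm$ be the kernel of $\One\to[N,N]$, which is a proper ideal. For any proper ideal $I$ we have $IN\ne N$ by Lemma \ref{Le:nilpotent}. Thus $IN=0$ and $I\subseteq\fm$.
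\end{proof}

\section{Reduction modulo the maximal ideal}
\label{Se:reduced}

From here to the end of \S\ref{Se:conclusion} we assume that $\cK$ is Schur-finite and that $\cA$ has a simple object. Let $\kappa=\One/\fm$ and let $\cS\subseteq\cA$ be the full subcategory of all $M$ with $\fm M=0$. It is stable under finite sums, subquotients and tensor products, and it is symmetric monoidal with the simple unit $\kappa$. In particular $F=\End(\kappa)$ is a field and $\cS$ is $F$-linear. The object $[M,N]$ lies in $\cS$ as soon as $M$ or $N$ does. For objects of $\cS$, the words dualisable and invertible always refer to the unit $\kappa$. Each object of $\cS$ is a quotient of a dualisable object of the form $\bar x\otimes\kappa$. By Definition \ref{De:Schur}, for each $x\in\cK$ there is an $n$ such that
\begin{equation}
\label{Eq:Schur}
F[\fS_n]\to\End\bigl((\bar x\otimes\kappa)^{\otimes n}\bigr)\quad\text{is not injective.}
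\end{equation}

\subsection*{The socle of the unit}

For $M\in\cA$ let $M^\fm=[\kappa,M]$ be its largest subobject in $\cS$, and put
\[
\sigma=\One^\fm=D\kappa.
\]
By Lemma \ref{Le:duality}, $\sigma$ is simple and is contained in every non-zero ideal. For $M\in\cS$ we have $DM=[M\otimes\kappa,\One]=[M,\sigma]$. Hence $[\sigma,\sigma]=D\sigma$ is simple, and the natural map $\kappa\to[\sigma,\sigma]$ is an isomorphism.

The following argument, which derives a rigidity property from a linear relation among permutations, is in the spirit of \cite{EP}.

\begin{Lemma}
\label{Le:square}
We have $\sigma\otimes\sigma\ne0$.
\end{Lemma}

\begin{proof}
Assume that $\sigma\otimes\sigma=0$, and choose an epimorphism $\pi:A\to\sigma$ with $A=\bar x\otimes\kappa$. For $1\le i\le n$ let $\pi_i:A^{\otimes n}\to\sigma\otimes A^{\otimes(n-1)}$ be the map which applies $\pi$ to the $i$-th factor and moves this factor to the front. We claim that
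\begin{equation}
\label{Eq:CRT}
(\pi_1,\ldots,\pi_n):A^{\otimes n}\to\bigl(\sigma\otimes A^{\otimes(n-1)}\bigr)^{\oplus n}
\end{equation}
is an epimorphism. This is clear for $n=1$. For $n>1$ let $A^{\otimes(n-1)}\to Q$ be the epimorphism \eqref{Eq:CRT} for $n-1$. Since $\sigma\otimes Q=0$, both maps in
\[
\ker(\pi)\otimes A^{\otimes(n-1)}\to\ker(\pi)\otimes Q\to A\otimes Q
\]
are epimorphisms. So $(\pi_2,\ldots,\pi_n)$ restricts to an epimorphism on $\ker(\pi_1)$. As $\pi_1$ is an epimorphism, the claim follows.

We now show by induction that $F[\fS_n]$ acts faithfully on $A^{\otimes n}$ for all $n\ge0$, contrary to \eqref{Eq:Schur}. The case $n=0$ is trivial. If $w\in\fS_n$ moves the $i$-th factor to the front and induces the permutation $w'$ of the others, then $\pi_1w=(\id_\sigma\otimes w')\pi_i$, and $w\mapsto(i,w')$ is a bijection. Thus an element $z\in F[\fS_n]$ corresponds to elements $z_1,\ldots,z_n\in F[\fS_{n-1}]$ such that
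\[
\pi_1z=\sum_i(\id_\sigma\otimes z_i)\pi_i.
\]
If $z$ acts as zero, the claim gives $\id_\sigma\otimes z_i=0$ for each $i$. The map $\kappa\to\bar x^\vee\otimes\sigma$ adjoint to $\pi$ is non-zero, hence a monomorphism, and it remains so after tensoring with $A^{\otimes(n-1)}$. Therefore $z_i$ acts as zero on $A^{\otimes(n-1)}$. By induction all $z_i$ vanish, so $z=0$.
\end{proof}

\begin{Prop}
\label{Pr:invertible}
The object $\sigma$ is invertible in $\cS$.
\end{Prop}

\begin{proof}
The object $\sigma'=[\sigma,\kappa]\cong[\sigma,D\sigma]\cong D(\sigma\otimes\sigma)$ is non-zero by Lemma \ref{Le:square}. So $\ev:\sigma'\otimes\sigma\to\kappa$ is non-zero and hence an epimorphism. Let $c:\sigma\otimes\sigma'\to[\sigma,\sigma]=\kappa$ be adjoint to the epimorphism $\id_\sigma\otimes\ev$. Then $c$ is non-zero, so it is an epimorphism as well. We have
\[
c\otimes\id_\sigma=\id_\sigma\otimes\ev,\qquad
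\id_{\sigma'}\otimes c=\ev\otimes\id_{\sigma'}.
\]
The first relation is the definition of $c$. It implies the second, because both sides are then adjoint to $\ev\otimes\ev$. With $L=\sigma\otimes\sigma'$ it follows that $c\otimes\id_L=\id_L\otimes c$ as maps $L\otimes L\to L$. On $\ker(c)\otimes L$ the left side is zero, while the right side has image $\ker(c)$. Hence $c$ is an isomorphism.
\end{proof}

\subsection*{Consequences}

By Proposition \ref{Pr:invertible}, the functor $M^*=[M,\kappa]\cong DM\otimes\sigma^{-1}$ is an exact duality on $\cS$. In particular every object of $\cS$ embeds into a dualisable one.

\begin{Lemma}
\label{Le:S}
The category $\cS$ has the following properties.
\begin{enumerate}
\item
The tensor product of two non-zero morphisms is non-zero.
\item
If $M\otimes-$ is exact on $\cS$, then $M$ is dualisable.
\item
For an exact sequence $0\to M'\to M\to M''\to0$ of dualisable objects we have $\dim M=\dim M'+\dim M''$ in $F$.
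\end{enumerate}
\end{Lemma}

\begin{proof}
(1) After composing with epimorphisms and monomorphisms we may assume that sources and targets are dualisable. A morphism $A\to B$ of dualisable objects is non-zero iff its adjoint $A\otimes B^*\to\kappa$ is an epimorphism, and epimorphisms are stable under tensor products.

(2) The functor $N\mapsto[M,N]\cong(M\otimes N^*)^*$ is exact. The natural map $M^*\otimes N\to[M,N]$ is an isomorphism for dualisable $N$, hence for all $N$ by right exactness.

(3) The usual proof for tensor categories applies, because the dual sequence is exact and tensoring with any of the six objects involved is exact. Namely, the coevaluation of $M$ takes values in the kernel $U$ of $M\otimes M^*\to M''\otimes M'^*$. The quotient of $U$ by $M'\otimes M''^*$ is $(M'\otimes M'^*)\oplus(M''\otimes M''^*)$, and on this quotient the coevaluation and evaluation of $M$ induce those of $M'$ and $M''$.
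\end{proof}

The next argument goes back to Deligne \cite{Deligne}.

\begin{Prop}
\label{Pr:length}
Every object of $\cA$ has finite length.
\end{Prop}

\begin{proof}
Since $\fm$ is nilpotent, it suffices to treat $A=\bar x\otimes\kappa$. Let $n$ be as in \eqref{Eq:Schur} and assume that there is a chain $M_0\subsetneq\ldots\subsetneq M_n$ in $A$. The natural maps $u_i:M_i\to A$ and $v_i:A\to A/M_{i-1}$ satisfy $v_iu_i\ne0$, and $v_iu_j=0$ for $j<i$. So for $w\in\fS_n$ the morphism
\[
(v_1\otimes\ldots\otimes v_n)\circ w\circ(u_1\otimes\ldots\otimes u_n)
\]
is zero if $w\ne1$, and it is non-zero if $w=1$ by Lemma \ref{Le:S}~(1). If $z\in F[\fS_n]$ acts as zero on $A^{\otimes n}$, it follows that the coefficient of $1$ in $w^{-1}z$ vanishes for all $w$. Thus $z=0$, a contradiction.
\end{proof}

\section{Finite symmetric algebras}
\label{Se:sym}

Let $E$ be any object of $\cS$ and $S_n=\Sym^nE$, with $S_0=\kappa$. The graded object $S=\bigoplus_nS_n$ is the free commutative algebra on $E$. We denote its multiplication by $\mu$. Let $\Delta:S\to S\otimes S$ be the algebra homomorphism for which $E$ is primitive, with components $\Delta_{a,b}:S_{a+b}\to S_a\otimes S_b$. It is cocommutative and satisfies $\mu\Delta_{a,b}=\binom{a+b}{a}$.

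The first lemma is a form of Sweedler's theorem on integrals \cite{Sweedler}. The second is a case of the formula of Etingof--Harman--Ostrik \cite{EHO} for the dimensions of symmetric powers. We give direct proofs since we have not shown that all objects of $\cS$ are dualisable. Formulas with elements stand for the evident morphisms built from $\mu$, $\Delta$ and $\tau$.

\begin{Lemma}
\label{Le:integral}
Let $N\subseteq S_j$ be a subobject such that $\mu:E\otimes N\to S_{j+1}$ is zero. Then for each $a\ge0$ we have
\begin{equation}
\label{Eq:integral}
(s\otimes1)\Delta(v)=(-1)^a(1\otimes s)\Delta(v)
\end{equation}
as morphisms $S_a\otimes N\to S\otimes S$. If $N\ne0$, then $S_{j+1}=0$.
\end{Lemma}

\begin{proof}
For $a=1$ we have $(s\otimes1+1\otimes s)\Delta(v)=\Delta(sv)=0$. The general case follows because $S\otimes S$ is commutative and $S_a$ is a quotient of $E^{\otimes a}$. Now let $a=j+1$ and take the component of \eqref{Eq:integral} in $S_{j+1}\otimes S_j$. On the right it is zero for degree reasons. On the left it is the tensor product of the identity of $S_{j+1}$ and the inclusion of $N$. So the last assertion follows from Lemma \ref{Le:S}~(1).
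\end{proof}

\begin{Lemma}
\label{Le:Hilbert}
Assume that $S_m$ is invertible and $S_{m+1}=0$. Then all $S_a$ are dualisable, and in $F[t]$ we have
\[
\sum_a\dim(S_a)\,t^a=(1-t)^m.
\]
\end{Lemma}

\begin{proof}
Let $a+b=m$. We apply \eqref{Eq:integral} to $N=S_m$ and take the component in $S_m\otimes S_a$. This shows that the composition
\begin{equation}
\label{Eq:zigzag}
S_a\otimes S_m\xrightarrow{\id\otimes\Delta_{b,a}}S_a\otimes S_b\otimes S_a\xrightarrow{\mu\otimes\id}S_m\otimes S_a
\end{equation}
is $(-1)^a\tau$. After a twist by $S_m^{-1}$, the maps $\mu$ and $\Delta_{b,a}$ give a pairing and a copairing between $S_a$ and $S_b\otimes S_m^{-1}$. One of the two resulting zigzag endomorphisms is invertible by \eqref{Eq:zigzag}. The other is invertible by \eqref{Eq:zigzag} with $a$ and $b$ exchanged, as $\mu$ is commutative and $\Delta$ is cocommutative. Hence $S_a$ is dualisable.

Composing \eqref{Eq:zigzag} with $\tau$ gives an endomorphism of $S_a\otimes S_m$ with trace $(-1)^a\dim(S_a)\dim(S_m)$. Its partial trace over $S_a$ is the endomorphism $\mu\tau\Delta_{b,a}=\binom ma$ of $S_m$. Since $\dim(S_m)$ is a unit, $\dim(S_a)=(-1)^a\binom ma$.
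\end{proof}

\section{The periodic resolution}
\label{Se:resolution}

In this section and the next we assume that $\fm\ne0$, so that $\sigma\subseteq\fm$, and we put $E=\fm/\fm^2$. This is non-zero by Lemma \ref{Le:nilpotent}. Choose $f:x\to\One$ in $\cK$ such that $\bar f$ has image $\fm$, and an exact triangle $y\to x\to\One\to\Sigma y$. Let $\omega\in\cA$ be the image of $\Sigma^{-1}\One$. Rotating the triangle gives a resolution of $\kappa$,
\begin{equation}
\label{Eq:P}
P=[\,\ldots\to\omega\otimes\bar x\to\omega\to\bar y\to\bar x\xrightarrow{\bar f}\One\,],
\end{equation}
with $\One$ in degree zero. For $M\in\cA$ we put $T_i(M)=H_i(P\otimes M)$. The terms of $P$ are dualisable in $\cA$, so a short exact sequence gives a natural long exact sequence of the $T_i$. We have $T_i(M\otimes\bar z)=T_i(M)\otimes\bar z$ for $z\in\cK$, and $T_i(\One)=0$ for $i>0$. Since $\fm$ is the cokernel of $\bar y\to\bar x$,
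\begin{equation}
\label{Eq:T1}
T_1(M)=\ker(\fm\otimes M\to M),
\end{equation}
which is $E\otimes M$ when $M\in\cS$. By Proposition \ref{Pr:invertible} we can form the invertible object $\delta=\omega\otimes\sigma^{-1}$ of $\cS$.

\begin{Prop}
\label{Pr:T2}
For each $M\in\cA$ the kernel of $\bar y\otimes M\to\bar x\otimes M$ is naturally isomorphic to $\delta\otimes M^\fm$. If $\sigma M=0$, this gives a natural isomorphism
\[
T_2(M)\cong\delta\otimes M^\fm.
\]
\end{Prop}

The hypothesis $\sigma M=0$ holds if $M\in\cS$, and if $M=\One/I$ with $I\ne0$.

\begin{proof}
The dual of \eqref{Eq:P} gives an exact sequence
\[
\bar x^\vee\to\bar y^\vee\to\omega^{-1}\to\omega^{-1}\otimes\bar x^\vee.
\]
Since $\sigma=\ker(\bar f^\vee)$, the cokernel of the first map is identified with the subobject $\omega^{-1}\otimes\sigma$ of $\omega^{-1}$. By \eqref{Eq:hom} the kernel in question is therefore
\[
[\omega^{-1}\otimes\sigma,M]=[\omega^{-1}\otimes\sigma,M^\fm]\cong\delta\otimes M^\fm.
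\]
The differential from $\omega\otimes M=[\omega^{-1},M]$ into this kernel is the restriction along $\omega^{-1}\otimes\sigma\subseteq\omega^{-1}$, which is zero if $\sigma M=0$.
\end{proof}

\begin{Cor}
\label{Co:E}
The object $E$ is dualisable, and there is an exact sequence
\begin{equation}
\label{Eq:four}
0\to\delta\to\bar y\otimes\kappa\to\bar x\otimes\kappa\to E\to0.
\end{equation}
\end{Cor}

\begin{proof}
Let $0\to M'\to M\to M''\to0$ be exact in $\cS$. By Proposition \ref{Pr:T2} the map $T_2(M)\to T_2(M'')$ is an epimorphism, so $T_1(M')\to T_1(M)$ is a monomorphism. Thus $E\otimes-$ is exact on $\cS$, and Lemma \ref{Le:S}~(2) applies. The sequence \eqref{Eq:four} follows from the case $M=\kappa$ of Proposition \ref{Pr:T2}.
\end{proof}

\section{The radical layers: conclusion}
\label{Se:conclusion}

Let $m=q-2\ge1$ be the largest integer with $\fm^m\ne0$, and put
\[
G_n=\fm^n/\fm^{n+1},\qquad B_n=\One/\fm^n,\qquad S_n=\Sym^nE.
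\]
The $G_n$ form a commutative graded algebra in $\cS$ generated by $E$, so there are epimorphisms $S_n\to G_n$. The non-zero ideal $\fm^m$ is killed by $\fm$, hence $G_m=\sigma$.

Let $1\le n\le m$. By \eqref{Eq:T1} we have $T_1(B_{n+1})=G_{n+1}$, and the map $T_1(G_n)\to T_1(B_{n+1})$ is the multiplication $E\otimes G_n\to G_{n+1}$. So the sequence
\begin{equation}
\label{Eq:thickening}
0\to G_n\to B_{n+1}\to B_n\to0
\end{equation}
and Proposition \ref{Pr:T2} give an exact sequence
\begin{equation}
\label{Eq:long}
T_2(B_{n+1})\to\delta\otimes B_n^\fm\xrightarrow{\partial_n}E\otimes G_n\to G_{n+1}\to0.
\end{equation}
Its first term is $\delta\otimes B_{n+1}^\fm$ if $n<m$, and it is $T_2(\One)=0$ if $n=m$.

\begin{Lemma}
\label{Le:quadratic}
The kernel $R$ of $E\otimes E\to G_2$ is isomorphic to $\delta$. If $m\ge2$, then $R$ is the image of $1-\tau$, and so $S_2\cong G_2$.
\end{Lemma}

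\begin{proof}
Since $\fm B_2=E\ne0$, the inverse image of $B_2^\fm$ in $\One$ is a proper ideal. Thus $B_2^\fm$ maps to zero in $B_1=\kappa$, and \eqref{Eq:long} shows that $\partial_1$ is an isomorphism $\delta\cong R$. In particular $R$ is simple. It contains the image of $1-\tau$, so the two are equal unless $\tau$ is the identity of $E\otimes E$. In the latter case, by adjunction the identity of $E\otimes E^*$ factors through $\kappa$, so $E$ is invertible. Then $E\otimes E$ is simple and equal to $R$, which gives $G_2=0$ and $m=1$.
\end{proof}

\begin{Prop}
\label{Pr:layers}
There are exact sequences \eqref{Eq:Koszul} for $1\le n\le m$. If $m\ge2$, then $S_n\to G_n$ is an isomorphism for all $n$.
\end{Prop}

\begin{proof}
For $m=1$ this is Lemma \ref{Le:quadratic}. Let $m\ge2$. We show by induction for $1\le n\le m$ that
\begin{equation}
\label{Eq:induction}
B_n^\fm=G_{n-1}\qquad\text{and}\qquad S_j\cong G_j\text{ for }j\le n+1.
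\end{equation}
The case $n=1$ holds by Lemma \ref{Le:quadratic}, so let $n\ge2$.

The image $N$ of $B_n^\fm$ in $B_{n-1}$ lies in $B_{n-1}^\fm=G_{n-2}\cong S_{n-2}$, and the multiplication $E\otimes N\to G_{n-1}\cong S_{n-1}$ is zero. As $S_{n-1}\ne0$, Lemma \ref{Le:integral} gives $N=0$. Hence $B_n^\fm=G_{n-1}$.

Next choose an epimorphism $\bar z\to\fm^{n-1}$ with $z\in\cK$. By multiplication it induces a morphism from the exact sequence
\[
0\to E\otimes\bar z\to B_2\otimes\bar z\to\kappa\otimes\bar z\to0
\]
to \eqref{Eq:thickening}. The map $\kappa\otimes\bar z\to B_n$ has image $G_{n-1}=B_n^\fm$, so it induces an epimorphism on $T_2$ by Proposition \ref{Pr:T2}. By naturality of the connecting maps, the image of $\partial_n$ is thus the image of
\[
R\otimes\bar z\to E\otimes E\otimes\bar z\to E\otimes G_n.
\]
This is the image of $R\otimes S_{n-1}$ in $E\otimes S_n$, which maps to zero in $S_{n+1}$ because $R$ is the image of $1-\tau$. By \eqref{Eq:long} it follows that $S_{n+1}\to G_{n+1}$ is an isomorphism. This proves \eqref{Eq:induction}.

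For $n=m$ we get $S_{m+1}=0$, so $S_j\cong G_j$ for all $j$. Moreover \eqref{Eq:induction} shows that the first map of \eqref{Eq:long} is always zero, which gives \eqref{Eq:Koszul}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:main}]
The initial assertions are Proposition \ref{Pr:length} and Lemma \ref{Le:maximal}.

(1) Let $C$ be the adjacency matrix of the path with vertices $0,\ldots,m$. Its Perron--Frobenius eigenvalue is $2\cos(\pi/q)$. Since $E\otimes-$ is exact on $\cS$ and $\delta\otimes-$ preserves lengths, \eqref{Eq:Koszul} gives
\[
\len(E^{\otimes n})=\sum_j(C^n)_{0j}\len(G_j),
\]
and the formula for the limit follows. Suppose that $0\ne N\subsetneq E$. For each simple $M\in\cS$, both the map $N\otimes M\to E\otimes M$ and its cokernel $(E/N)\otimes M$ are non-zero by Lemma \ref{Le:S}~(1). So $\len(E\otimes M)\ge2$, and then $\len(E^{\otimes n})\ge2^n$. This is impossible, hence $E$ is simple.

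(2) Let $m\ge2$. By Proposition \ref{Pr:layers} we have $S_m\cong\sigma$ and $S_{m+1}=0$. So by Lemma \ref{Le:Hilbert} the $G_n$ are dualisable, and their dimensions $d_n$ satisfy $\sum d_nt^n=(1-t)^m$. Put $\varepsilon=\dim\delta$. Lemma \ref{Le:S}~(3) and \eqref{Eq:Koszul} give $d_{n+1}=d_1d_n-\varepsilon d_{n-1}$ for $1\le n\le m$. Therefore
\[
(1-t)^m(1-d_1t+\varepsilon t^2)=1+\varepsilon d_mt^q
\]
in $F[t]$. Setting $t=1$ shows that the right side is $1-t^q$. So $1$ is a root of this polynomial of multiplicity at least $q-2\ge2$. It follows that $F$ has characteristic $p>0$ and $q=p^ra$ with $r\ge1$ and $a$ prime to $p$. The multiplicity is then $p^r$, hence $p^r(a-1)\le2$. Since $a=p=2$ is excluded, we get $a=1$.

(3) Let $m=1$. Then $E=\sigma$ is invertible and $\delta\cong E\otimes E$. For an invertible object, $\tau$ acts on the tensor square as multiplication by the dimension, so $\dim\delta=(\dim E)^2=1$. The image of the middle map of \eqref{Eq:four} is the kernel of an epimorphism of dualisable objects. Tensoring with it is exact, so it is dualisable by Lemma \ref{Le:S}~(2). Hence Lemma \ref{Le:S}~(3) gives $\dim x-\dim y=\dim E-1$ in $F$. Additivity in $\cK$ gives $\dim x-\dim y=1$. Thus $\dim E=2$, and $4=1$ in $F$. So the characteristic is $3$, we have $\tau=-1$ on $E\otimes E$, and $\Sym^2E=0$ as required.
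\end{proof}

\section{Examples from elementary abelian groups}
\label{Se:examples}

Let $k$ be algebraically closed of characteristic $p>0$. Let $V$ be the standard representation of $\SL_2$ over $k$ and $\mathrm{St}_j=\Sym^{p^j-1}V$, which is a tilting module. Tilting modules are stable under tensor products and are determined by their characters, and their split Grothendieck ring is $\ZZ[V]$; see \cite[\S3]{BEO}. In this ring $\mathrm{St}_j=U_j(V)$, where $U_j\in\ZZ[t]$ is the monic polynomial with
\[
U_j(2\cos\theta)=\sin(p^j\theta)/\sin\theta.
\]
Note that $U_i$ divides $U_j$ for $i\le j$.

For each $r\ge1$ we choose a subgroup $\Gamma_r\subset k$ of order $p^r$ and view it as a group of unitriangular matrices in $\SL_2(k)$. The restriction of $\mathrm{St}_r$ to $\Gamma_r$ is the regular module, because the polynomials of degree $<p^r$ map isomorphically onto the functions on $\Gamma_r$. The restriction of $\mathrm{St}_{r-1}$ is not projective since its dimension is $p^{r-1}$.

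\subsection*{A residue field without simple objects}

Let $\cK$ be the colimit of the categories $D^b(\fpmod k[\Gamma_1\times\ldots\times\Gamma_n])$ under inflation. It is a rigid Schur-finite tensor triangulated category. Let $v_r,a_r,b_r\in\cK$ be the inflations of the $\Gamma_r$-modules $V$, $\mathrm{St}_{r-1}$, $\mathrm{St}_r$.

\begin{Lemma}
\label{Le:prime}
There is a prime $\cP$ of $\cK$ which contains all $b_r$ and no $a_r$.
\end{Lemma}

\begin{proof}
By \cite[Lemma 2.2]{Balmer:Spectrum} it suffices to show that no tensor product $a$ of objects $a_r$ lies in the thick tensor ideal generated by the $b_r$. Such a relation would hold over some group $\Gamma_1\times\ldots\times\Gamma_n$. We use cohomological support varieties; see \cite[Ch.~5]{Benson}. The variety of this group is the product of the varieties of its factors. By the K\"unneth formula and the tensor product theorem, the support of $a$ contains a point whose $n$ components are all non-zero. On the support of $b_r$ the $r$-th component is zero. So this point is not in the support of any object of the ideal.
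\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:examples} \textup{(2)}]
Let $\cA$ be a residue field which satisfies \eqref{Eq:kernel} for the prime of Lemma \ref{Le:prime}, and suppose that $\cA$ has a simple object. By Proposition \ref{Pr:length}, $K_0(\cA)$ is free on the classes of simple objects. It is a module over the split Grothendieck ring of $\cK$. The exact sequence $\One\to\bar v_r\to\One$ leaves only finitely many possibilities for the class of $\bar v_r$. So $(v_r-v_s)\cdot[\One]=0$ for some $r<s$, and hence
\[
[\bar a_s]=U_{s-1}(v_s)\cdot[\One]=U_{s-1}(v_r)\cdot[\One].
\]
The right side is zero because $U_r$ divides $U_{s-1}$ and $U_r(v_r)\cdot[\One]=[\bar b_r]=0$. Thus $\bar a_s=0$, a contradiction.
\end{proof}

\subsection*{Realisation of prime powers}

Now fix $q=p^r\ge3$ and let $\cK=\stmod(k\Gamma_r)$. Let $v,s\in\cK$ be the restrictions of $V$ and $\mathrm{St}_{r-1}$. We need the following part of \cite[Thm.~A]{CF}; for the first assertion see also \cite{OpenAI,Sherman}.

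\begin{Thm}[Coulembier--Flake]
\label{Th:CF}
For each finite dimensional $k\Gamma_r$-module $x$, the module $s\otimes x$ is the restriction of a tilting module. Moreover there is a finite dimensional module $w$, independent of $x$, such that $s\otimes x$ is a direct summand of a finite sum of copies of $w$.
\end{Thm}

Since $s\ne0$ and $\cK$ is rigid, $s$ lies outside some prime. So there is a residue field $\cA$ with $\bar s\ne0$, which we fix.

\begin{Lemma}
\label{Le:finite}
The category $\cA$ has a simple object, and it has only finitely many up to isomorphism.
\end{Lemma}

\begin{proof}
The exact functor $\bar s\otimes-$ is faithful because its kernel is a proper Serre tensor ideal. An ascending chain of ideals $I_n$ is given by the images of morphisms $f_n:x_n\to\One$ of $\cK$, and we can arrange that $f_n$ factors through $f_{n+1}$. The maps $w\to s$ which factor through $s\otimes f_n$ form an ascending chain of subspaces of the finite dimensional space $\Hom_\cK(w,s)$. By Theorem \ref{Th:CF} it follows that $s\otimes f_{n+1}$ factors through $s\otimes f_n$ for large $n$, so $I_n=I_{n+1}$. Hence $\One$ is noetherian and has a simple quotient.

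The evaluation $\bar s\otimes\bar s^\vee\to\One$ is an epimorphism, as it becomes a split epimorphism after tensoring with $\bar s$. So every simple object is a quotient of some $\bar s\otimes\bar x$, and therefore of $\bar w$, which has finite length by Proposition \ref{Pr:length}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:examples} \textup{(1)}]
The dualisable objects of $\cS$ act on $K_0(\cS)=K_0(\cA)$ by commuting non-negative matrices. Each simple object generates $\cA$ as a Serre tensor ideal, so by Lemma \ref{Le:finite} one of these matrices is strictly positive. Its left Perron--Frobenius eigenvector is an additive function $d:K_0(\cA)\to\RR$, positive on non-zero objects, which we normalise by $d(\kappa)=1$. By its uniqueness, $d(A\otimes M)=d(A)d(M)$ for $A,M\in\cS$ with $A$ dualisable. Invertible objects have finite order, so $d$ takes the value $1$ on them. The function $\chi(x)=d(\bar x\otimes\kappa)$ is a character of the split Grothendieck ring of $\cK$, and $d(\bar x)=\chi(x)d(\One)$.

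Put $L_n=\QQ(\cos(\pi/n))$. The number $\chi(v)$ is a root of $U_r$ but not of $U_{r-1}$. So it equals $2\cos(a\pi/q)$ with $0<a<q$ prime to $p$, and it generates $L_q$. Since $\chi(s)\ne0$, Theorem \ref{Th:CF} shows that all values of $\chi$ lie in $L_q$. If $\One\in\cA$ were simple, the triangle $\One\to v\to\One\to\Sigma\One$ would give $\chi(v)\in\{0,2\}$, which is not the case. Hence $\fm\ne0$.

Let $q'\ge3$ be minimal with $\fm^{q'-1}=0$. By \eqref{Eq:Koszul} the numbers $d(G_j)$ form a positive eigenvector of the adjacency matrix of a path with $q'-1$ vertices, with eigenvalue $d(E)$. Thus $d(E)=2\cos(\pi/q')$. On the other hand \eqref{Eq:four} gives $d(E)=\chi(x)-\chi(y)+1$. So $L_{q'}\subseteq L_q$.

For the converse let $\Pi$ be the set of composition factors of $\One$, taken up to isomorphism and up to twists by powers of $\delta$. By \eqref{Eq:Koszul}, tensoring with $E$ defines a non-negative integer matrix indexed by $\Pi$. It has the strictly positive left eigenvector $d$ and the strictly positive right eigenvector $\sum_j\sin((j+1)\pi/q')[G_j]$. Such a matrix is a direct sum of irreducible ones \cite[Ch.~XIII]{Gantmacher}. Since each element of $\Pi$ occurs in some $E^{\otimes j}\otimes\kappa$, the matrix is irreducible. Its eigenvalue $d(E)$ is therefore simple, and $d$ takes values in $L_{q'}$ on $\Pi$. All composition factors of $\bar v$ occur in $\One$, so $\chi(v)=d(\bar v)/d(\One)\in L_{q'}$.

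Hence $L_q=L_{q'}$. By Theorem \ref{Th:main}, $q'$ is equal to $3$ or to a power of $p$, and comparing the degrees of the two fields gives $q'=q$.
\end{proof}

\end{document}
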